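\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rectangle Visibility Representations\\ with a Fixed Rotational Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a rectangle visibility representation (RVR) of a graph, the vertices are disjoint axis-aligned rectangles and the edges are horizontal or vertical lines of sight. Deciding whether an RVR exists is NP-hard, but Biedl, Liotta and Montecchiani showed that it takes polynomial time once the embedding is fixed. Their most pressing open problem was whether it suffices to fix the rotational scheme and the outer face, with or without the pairs of edges that cross. We show that both versions are NP-complete, already for connected graphs of bounded degree. The first remains so if every edge is declared horizontal or vertical. The second remains so if we know the side of the rectangle at which every edge attaches, and every edge has at most two crossings, so that the embedding is known up to the order of two crossings. On the positive side, the second version is polynomial for $(2k+1)$-edge-connected graphs with at most $k$ crossings per edge.
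\end{abstract}

\section{Introduction}

A \emph{rectangle visibility representation} (RVR) draws each vertex of a graph as an axis-aligned rectangle, and each edge as a horizontal or vertical segment that joins two rectangles and avoids all others. Such a drawing has no bends, and all its crossings are at right angles.

Every planar graph has a representation of this kind, even with a single edge direction~\cite{TT,Wis}. With two directions one also obtains many non-planar graphs, such as all graphs of maximum degree four~\cite{BDHS}, but only graphs of thickness at most two~\cite{HSV}. Shermer proved that recognizing them is NP-hard~\cite{She}. This raises the question of how much one must know about a representation in order to find it efficiently.

Streinu and Whitesides~\cite{SW} gave a polynomial algorithm for an input that records all horizontal and vertical visibilities, together with their cyclic orders. Biedl, Liotta and Montecchiani~\cite{BLM} worked in the model that we use here, in which a line of sight need not be an edge. They gave a polynomial test for graphs with a fixed embedding, and characterized the representable 1-plane graphs. Their test was later extended from rectangles to orthogonal polygons~\cite{DG}. As their most pressing open problem, they asked whether a test is still possible if the rotational scheme and the outer face are fixed but the order of the crossings is not, and perhaps not even the pairs of edges that cross. They noted that Shermer's reduction breaks down under a fixed rotational scheme, while their own algorithm needs the planarization.

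In this paper we answer both versions of the question. If the crossings are unknown, the problem is NP-complete, even when the direction of every edge is given (Theorem~\ref{th:rot}). Our main result is that it is also NP-complete if almost the entire embedding is known (Theorem~\ref{th:pairs}). We may give the crossing pairs, with at most two crossings per edge, and the side of the rectangle at which each edge attaches. The only part of the embedding that is then missing is which of the two crossings on an edge comes first. The number two is best possible. Finally, we show that the order of the crossings can be recovered when the graph has no small edge cuts, which gives a polynomial algorithm in that case (Theorem~\ref{th:conn}). Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
 & no crossing information & crossing pairs & embedding\\ \hline
nothing more & NP-c.\ (Theorem~\ref{th:rot}) & NP-c.\ (Theorem~\ref{th:pairs}) & P \cite{BLM}\\
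directions & NP-c.\ (Theorem~\ref{th:rot}) & NP-c.\ (Theorem~\ref{th:pairs}) & P (Lemma~\ref{le:emb})\\
sides & open & NP-c.\ (Theorem~\ref{th:pairs}) & P (Lemma~\ref{le:emb})
\end{tabular}
\caption{Testing for an RVR of a connected graph with given rotational scheme and outer face.}
\label{tab}
\end{table}

Several related hardness results are known. Testing 1-planarity is NP-complete for a fixed rotational scheme~\cite{ABGR}. So is realizing two given graphs as the horizontal and the vertical visibility graph of one set of rectangles, with no rotational scheme given~\cite{CEW}. For disconnected graphs, hardness with given crossing pairs follows from Kratochv\'il's theorem on grid intersection graphs~\cite{Kra}, by taking the graph to be a matching. The rotational scheme of a matching carries no information, however, and all our instances are connected.

\medskip\noindent\textbf{Paper structure.} Section~\ref{se:def} contains definitions and the test for embedded graphs. Section~\ref{se:rot} treats unknown crossings, and Section~\ref{se:pairs} treats known crossing pairs. The algorithm for highly connected graphs is in Section~\ref{se:conn}. Section~\ref{se:concl} lists open problems.

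\section{Definitions and Basic Results}\label{se:def}

\subsection{Partially specified visibility representations}

All graphs are simple. In an RVR the rectangles are pairwise disjoint, and the edges attach to them at distinct points that are not corners. Two edge segments meet only if one is horizontal, the other is vertical, and they cross. Shrinking the rectangles to points gives an ordinary drawing with the same crossings.

An RVR determines the following data.
\begin{itemize}
\item The \emph{rotational scheme} is the clockwise cyclic order of the edges around each vertex.
\item The \emph{outer face} is described by the vertices and edges on the boundary of the unbounded region. In our reductions it is a cycle without crossings.
\item The \emph{directions} say which edges are horizontal and which are vertical.
\item The \emph{sides} say, for each end of each edge, whether it lies on the top, right, bottom or left side of its rectangle. They determine the directions.
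\item The \emph{crossing pairs} are the pairs of edges that cross.
\item The \emph{embedding} is the planarization, in which each crossing is replaced by a dummy-vertex, viewed as a plane graph. Besides the rotational scheme, the outer face and the crossing pairs, it records the order of the crossings on each edge and the side from which each edge crosses another.
\end{itemize}
We are given a graph and some of these data, and we ask for an RVR that has exactly these data. Every such problem is in NP, because the coordinates of an RVR can be replaced by their ranks.

\subsection{Topology-shape-metrics}

In a \emph{planar orthogonal drawing}, vertices are points and edges are non-crossing polylines with horizontal and vertical segments. Every planar graph of maximum degree four has one, and it can be computed in polynomial time~\cite{Tam}. The \emph{turn} of a walk is its total change of direction, in units of $90^\circ$, with left turns counted positively. The turn of a face is the turn of its boundary walk, traversed with the face on the left. It includes the changes of direction both at bends and at vertices.

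\begin{lemma}[Tamassia~\cite{Tam}]\label{le:tam}
Let $S$ be a connected plane graph of maximum degree four. At each vertex, prescribe angles that are positive multiples of $90^\circ$ and sum to $360^\circ$. On each edge, prescribe a sequence of left and right bends. A planar orthogonal drawing with these angles and bends exists if and only if every inner face has turn $4$ and the outer face has turn $-4$.
\end{lemma}

\subsection{Testing embedded graphs}

The first statement of the next lemma is from~\cite{BLM}. The second is an easy variant.

\begin{lemma}\label{le:emb}
One can test in polynomial time whether a connected graph has an RVR with a given embedding. The same holds if directions or sides are given in addition.
\end{lemma}

\begin{proof}
Call a pair of consecutive edges at an original vertex an \emph{angle}. The test of~\cite{BLM} distributes the four corners of each rectangle among the angles of its vertex. A distribution comes from an RVR if and only if every face with $a$ angles and $c$ crossings receives $2a+c-4$ corners, or $2a+c+4$ corners if it is the outer face. This is an integral transportation problem.

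Directions prescribe the number of corners in each angle modulo $2$. Sides, which must be opposite at the two ends of each edge, prescribe it modulo $4$. Subtracting the residues and dividing by $2$ or $4$ leaves another transportation problem. Since the graph is connected, an RVR that has the prescribed residues has the prescribed directions or sides after a rotation of the plane.
\end{proof}

\section{Unknown Crossings}\label{se:rot}

\subsection{Main result and outline}

\begin{theorem}\label{th:rot}
It is NP-complete to decide whether a connected graph of bounded degree has an RVR with a given rotational scheme and outer face. The problem remains NP-complete if the directions are given as well.
\end{theorem}

We reduce from Not-All-Equal 3-SAT, which is NP-complete~\cite{Sch}. From a formula $\Phi$ we construct a graph $G$ with a rotational scheme, an outer face and directions. If $G$ has an RVR with this rotational scheme, then $\Phi$ is satisfiable (Section~\ref{sse:rotnec}). If $\Phi$ is satisfiable, then $G$ has an RVR with all the prescribed data (Section~\ref{sse:rotsuf}). This proves both statements at once.

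The idea is that each vertex must send all of certain edges to the right, or all of them to the left. The vertices that make the same choice cannot form a directed cycle. We therefore first express $\Phi$ as a problem of partitioning a digraph into two acyclic sets, whose hardness is due to Bokal et al.~\cite{BFJKM}.

\subsection{The construction}

For a variable with $m$ occurrences, take a path on $4m$ vertices and join consecutive vertices by arcs in both directions. Represent the $j$th occurrence by vertex number $4j$ if it is positive, and by vertex number $4j-1$ if it is negated. For each clause, add a directed triangle on its three representatives. Call the resulting digraph $D_0$, and its vertices $v_1,\dots,v_N$.

A 2-coloring of $D_0$ is \emph{acyclic} if no directed cycle is monochromatic. This holds exactly if the colors alternate along each path and no clause triangle is monochromatic. Hence $D_0$ has an acyclic 2-coloring if and only if $\Phi$ has a not-all-equal assignment.

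For $1\le i<N$, add a vertex $p_i$ with arcs $(v_i,p_i)$ and $(v_{i+1},p_i)$. Call the result $D$. The new vertices are sinks, so they lie on no directed cycle. Every vertex of $D$ is incident to at most eight arcs.

The graph $G$ contains the vertices of $D$. For each arc $(u,v)$, each $i,j\in\{1,\dots,5\}$ and each $r\in\{1,2,3\}$, it has a \emph{connector} $w(u,v,i,j,r)$ adjacent to $u$ and $v$. The edge from the connector to $u$ is horizontal and belongs to \emph{out-block} $i$ of $u$. The edge to $v$ is vertical and belongs to \emph{in-block} $j$ of $v$. Three connectors that differ only in $r$ form a \emph{triple}.

In clockwise order around a vertex of $D$ we list its five out-blocks and then its five in-blocks. Within each block, the edges of a triple are consecutive and appear in the order $r=1,2,3$.

Finally, add a triangle $abc$, which is to be the outer face, and an edge $ap_1$. The edge $bc$ is vertical and the other three are horizontal. The clockwise order at $a$ is $b,p_1,c$. At $p_1$, the new edge follows the in-blocks. The graph $G$ is connected, has maximum degree at most $600$, and has size linear in that of $\Phi$.

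\subsection{Proof of necessary condition}\label{sse:rotnec}

\begin{lemma}\label{le:rotnec}
If $G$ has an RVR with the given rotational scheme, then $D_0$ has an acyclic 2-coloring.
\end{lemma}

\begin{proof}
A rectangle has only four corners. So every vertex $u$ with an outgoing arc has an out-block that lies entirely on one side of its rectangle. Fix such a block, and call its side $\alpha(u)$. In the same way, for every vertex $v$ with an incoming arc, fix an in-block that lies on a single side $\beta(v)$.

Let $(u,v)$ be an arc, and consider its triple between the two fixed blocks. Suppose that $\alpha(u)$ and $\beta(v)$ are parallel. Then the six edges of the triple are parallel, so they form a planar drawing of $K_{2,3}$. In such a drawing, the three connectors appear in opposite cyclic orders around $u$ and around $v$. This contradicts the rotational scheme. Hence $\alpha(u)$ and $\beta(v)$ are perpendicular.

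Applying this to $(v_i,p_i)$ and $(v_{i+1},p_i)$ shows that all sides $\alpha(v_i)$ are parallel. After a rotation, each of them is a left or a right side. Color $v_i$ accordingly.

Let $(u,v)$ be an arc of $D_0$ such that $\alpha(u)$ is the right side. A connector of the above triple lies strictly to the right of $u$, and it is joined to $v$ by a vertical edge. So the right side of $v$ lies strictly to the right of the right side of $u$. Symmetrically, if $\alpha(u)$ is the left side, then the left side of $v$ lies strictly to the left of that of $u$. Therefore no directed cycle is monochromatic.
\end{proof}

\subsection{Proof of sufficient condition}\label{sse:rotsuf}

\begin{lemma}\label{le:rotsuf}
If $D_0$ has an acyclic 2-coloring, then $G$ has an RVR with the given rotational scheme, outer face and directions.
\end{lemma}

\begin{proof}
Call the colors red and blue, and color the sinks red. Fix a topological order of each color class. Draw the vertices of $D$ as squares with pairwise disjoint $x$-ranges and pairwise disjoint $y$-ranges, in the following orders.
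\begin{itemize}
\item From left to right: the red vertices in topological order, then the blue vertices in reverse topological order.
\item From bottom to top: the red vertices in reverse topological order, then the blue vertices in topological order.
\end{itemize}
All out-neighbors of a red vertex lie to its right, and all its in-neighbors lie above it. All out-neighbors of a blue vertex lie to its left, and all its in-neighbors lie below it.

Give the edges in the out-blocks of $u$ disjoint thin horizontal strips within the $y$-range of $u$. Order the strips so that, on the side of $u$ that faces its out-neighbors, they appear in the prescribed clockwise order. In the same way, give the edges in the in-blocks of $v$ disjoint vertical strips within the $x$-range of $v$. Draw each connector as the intersection of the strips of its two edges.

Each strip meets exactly one square and exactly one connector, so every edge can be drawn inside its strip. At each square, the out-blocks lie on one side and the in-blocks on another, so the rotational scheme is respected.

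Draw $a$ as a tall rectangle to the left of everything. Draw $b$ and $c$ as squares beyond the top right and bottom right corners of the drawing, so that the triangle encloses it. Since $p_1$ has no outgoing arcs, no connector lies in its $y$-range, and $p_1$ sees $a$.
\end{proof}

Lemmas~\ref{le:rotnec} and~\ref{le:rotsuf} imply Theorem~\ref{th:rot}. The reduction has linear size, as does the standard reduction from 3-SAT to Not-All-Equal 3-SAT. So the problem has no $2^{o(n)}$-time algorithm unless the Exponential Time Hypothesis fails~\cite{IPZ}.

\section{Known Crossing Pairs}\label{se:pairs}

\subsection{Main result and outline}

\begin{theorem}\label{th:pairs}
It is NP-complete to decide whether a connected graph of bounded degree has an RVR with a given rotational scheme, outer face and set of crossing pairs, even if every edge is in at most two pairs. The problem remains NP-complete if the directions or the sides are given as well.
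\end{theorem}

The sides determine from which side any edge crosses another. So if the sides are given and every edge is in at most one pair, then the embedding is known and Lemma~\ref{le:emb} applies. In this sense the bound of two is sharp.

Again a single reduction proves all the statements. It uses two gadgets. A \emph{lock} fixes the position of a corner of a rectangle. A \emph{hook} is a connection between two rectangles that must turn by a prescribed amount, and the order of its crossings decides whether it turns left or right. Two-state gadgets that move a fixed number of right angles from one face to another go back to Garg and Tamassia~\cite{GT}. Their gadgets change state by being mirrored. Ours cannot be mirrored, since the rotational scheme and the sides are fixed.

\subsection{Height functions}

A \emph{skeleton} is a connected plane graph $S$ of maximum degree three, drawn with every edge as a single horizontal or vertical segment. It comes with weights $w(e)\in\{0,1,2\}$ and parities $\pi(v)\in\{0,1\}$ such that $\pi(u)+\pi(v)\equiv w(uv)\pmod 2$ for every edge $uv$. A \emph{height function} is a map $h\colon V(S)\to\mathbb Z$ with $|h(u)-h(v)|=w(uv)$ for every edge $uv$. Finding one is a planar case of Saxe's problem of embedding a weighted graph in the line~\cite{Sax}.

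\begin{lemma}\label{le:height}
It is NP-hard to decide whether a skeleton has a height function.
\end{lemma}

\begin{proof}
We reduce from 3-coloring of a connected planar graph $B$, which is NP-hard~\cite{GJS}. Replace each edge $uv$ by a path $u,p,q,r,v$ with edges of weight $1$, and add edges $uq$ and $pr$ of weight $2$ on opposite sides of the path. Give parity $1$ to $p$ and $r$, and parity $0$ to all other vertices.

In a height function, the two edges of weight $2$ force the first three steps of the path to be equal. So the possible values of $h(v)-h(u)$ are exactly $\pm3\pm1$, that is, $\pm2$ and $\pm4$. Given $h$, we may assume that it is even on $V(B)$, and then $h/2 \bmod 3$ is a proper coloring of $B$. Conversely, if $\chi\colon V(B)\to\{0,1,2\}$ is a proper coloring, then $2\chi$ extends to a height function.

To obtain a skeleton, split the vertices into paths of weight $0$, so that the graph stays planar and has maximum degree three. Compute a planar orthogonal drawing and turn its bends into vertices. Give the weight of each edge to one of its segments, give weight $0$ to the others, and extend the parities accordingly.
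\end{proof}

Fix a skeleton $S$. Surround it by a rectangular cycle, the \emph{frame}, and join a leftmost vertex of $S$ by a horizontal edge to a new vertex on the frame. Give all new edges weight $0$, and extend $\pi$. We call the result $S^+$, and its drawing the \emph{reference drawing}. The \emph{intended position} of a vertex $v$ is the arrangement of its edges in the reference drawing, rotated by $\pi(v)\cdot180^\circ$.

\subsection{Locks and hooks}\label{sse:gadgets}

We obtain $G$ from $S^+$. Each vertex is pictured as a square, with its edges attached at the midpoints of the sides given by its intended position. The vertices of $S$ are called \emph{hubs}. The frame is to be the outer face. Edges of weight $0$ are kept and are in no crossing pair. We add a lock at each corner of each hub, and replace each edge of positive weight by a hook. The rotational scheme and the sides are those of the pictures described below.

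\paragraph{Locks.}
Put the origin at the top right corner of a hub, and use a small unit of length. The \emph{lock} at this corner consists of the two paths
\[
(0,-1),\,(3,-1),\,(3,-2),\,(2,-2),\,(2,3)
\quad\text{and}\quad
(-1,0),\,(-1,3),\,(-2,3),\,(-2,2),\,(3,2).
\]
Both start at the hub, and the other listed points are new vertices, drawn as tiny squares. There are three crossing pairs: the first and last edge of each path, and the two last edges. The first edges of the two paths are consecutive around the hub. The locks at the other three corners are rotated copies.

\paragraph{Hooks.}
Let $uv$ be an edge of weight $w\in\{1,2\}$, oriented arbitrarily from $u$ to $v$. Its \emph{hook} has the following parts.
\begin{itemize}
\item For $1\le i\le w$, a triangle $a_ib_iz_i$, called a \emph{ring}, and a leaf $t_i$.
\item Edges $f_0,\dots,f_w$, called \emph{fingers}. Here $f_0=uz_1$ and $f_w=t_wv$, and $f_1=t_1z_2$ if $w=2$.
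\item If $w=2$, a path with three edges from $z_1$ to $z_2$, called the \emph{link}.
\item A path with $w+1$ edges from $u$ to $v$, called the \emph{bypass}.
\end{itemize}
The crossing pairs are $\{a_ib_i,f_{i-1}\}$ and $\{a_ib_i,f_i\}$ for $1\le i\le w$.

The hook can be drawn along any simple orthogonal polyline $P$ from $u$ to $v$ that has exactly $2w$ bends, all to the left or all to the right. Rotate the plane so that $P$ starts eastward, and let its first two bends be $(X,Y_0)$ and $(X,Y_1)$. Choose $0<\varepsilon\ll\delta$, both sufficiently small.
\begin{enumerate}
\item Draw $a_1$, $b_1$ and $t_1$ as tiny squares at
\[
(X,\min(Y_0,Y_1)-\varepsilon),\qquad (X,\max(Y_0,Y_1)+\varepsilon),\qquad (X+\varepsilon,Y_1).
\]
Draw $z_1$ as a thin vertical bar at $x=X+2\varepsilon$ that reaches from the height of $a_1$ to that of $b_1$. The edge $a_1b_1$ is vertical, and the other two ring edges are horizontal.
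\item The finger $f_0$ runs east along the first segment of $P$, crosses $a_1b_1$ and ends at $z_1$. The finger $f_1$ starts at $t_1$, crosses $a_1b_1$ and runs west along the third segment of $P$.
\item If $w=2$, repeat steps 1 and 2 at the last two bends, rotated by $180^\circ$, for the second ring and the fingers $f_1,f_2$. The link leaves $z_1$ eastward, follows $P$ at distance $3\varepsilon$ on the outer side of the bends, and enters $z_2$ from the west.
\item The bypass follows $P$ on its left, at distance $\delta$.
\end{enumerate}
In the link and the bypass, the horizontal segments are the edges, and the vertical segments are thickened into the inner vertices.

This drawing has exactly the prescribed crossings. Crucially, \emph{its rotational scheme and its sides do not depend on whether $P$ turns left or right}. In both cases, the west side of $z_1$ carries the edges to $a_1$, $u$ and $b_1$ from bottom to top, and its east side carries the link, if there is one. The situation at $z_2$ is the same, rotated by $180^\circ$. The first inner vertex of the link or the bypass has both edges on its west side, and the second has both on its east side. The sides at $a_i$, $b_i$ and $t_i$ do not change, and at $u$ and $v$ the bypass is always on the left of the finger.

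The sides thus depend only on the initial direction of $P$, which we take from the intended position of $u$. Since $\pi(v)\equiv\pi(u)+w\pmod 2$, the final direction of $P$ then agrees with the intended position of $v$.

This completes the construction. The graph $G$ is connected, its degrees are at most $15$, and every edge is in at most two crossing pairs.

\subsection{Proof of necessary condition}

Let $\Gamma$ be an RVR of $G$ with the given rotational scheme, outer face and crossing pairs. We assume nothing about its directions or sides.

\begin{lemma}\label{le:lock}
In $\Gamma$, every hub has exactly one corner between the first edges of each of its locks, and no corner elsewhere.
\end{lemma}

\begin{proof}
The two first edges of a lock are joined by a chain of three crossings, so they are perpendicular. They are consecutive around the hub, so the angle between them contains a corner. There are four locks and four corners.
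\end{proof}

The \emph{core} of a hook is the following polyline in $\Gamma$. Start at $u$, and follow $f_0$ to its crossing with $a_1b_1$. Follow $a_1b_1$ to its crossing with $f_1$. If $w=2$, continue along $f_1$ to $a_2b_2$, and along $a_2b_2$ to $f_2$. Finally follow $f_w$ to $v$. The core has $2w$ bends, one at each crossing of the hook.

\begin{lemma}\label{le:hook}
The core of a hook of weight $w$ has turn $2w$ or $-2w$.
\end{lemma}

\begin{proof}
Join the core and the edges of the bypass through the rectangles at their ends. This gives a simple closed curve $Z$, which we orient along the core. At each bend of the core, two of the four arms of the crossing belong to $Z$. The other two both lie to the right of $Z$ if the bend is a left turn, and both lie to the left if it is a right turn.

Remove from a ring the piece that belongs to the core. What remains is a curve that joins such an arm at one bend to such an arm at the next bend, and does not meet $Z$ in between. So these two bends turn the same way. If $w=2$, the link joins the remainders of the two rings without meeting $Z$. They therefore lie on the same side of $Z$, and all four bends turn the same way.
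\end{proof}

\begin{lemma}\label{le:pairsnec}
The skeleton $S$ has a height function.
\end{lemma}

\begin{proof}
Keep from $\Gamma$ only the hubs, the cores and the edges of $S$ of weight $0$. These do not cross each other. By Lemma~\ref{le:lock}, at most one of them attaches to each side of a hub, and the sides in use are those of the reference drawing up to a rotation of the hub. Extend each of them to the center of the hub, using at most one left and one right bend close to its side. This does not change its turn.

We obtain a planar orthogonal drawing of $S$ that has the same rotational scheme and the same angles at vertices as the reference drawing. It also has the same outer face. Indeed, in both drawings the outer face of $S$ is the one that contains the uncrossed edge leading to the frame.

Let $\tau(u,v)$ be the turn of the edge $uv$ in the new drawing, traversed from $u$ to $v$. Then $\tau(v,u)=-\tau(u,v)$, and $|\tau(u,v)|=2w(uv)$ by Lemma~\ref{le:hook}. Every inner face has turn $4$ in both drawings, and the vertices contribute the same amounts in both. Hence $\tau$ sums to zero around every inner face, and therefore around every cycle. So there is a map $h\colon V(S)\to\mathbb Z$ with $h(v)-h(u)=\tau(u,v)/2$ on every edge. This is a height function.
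\end{proof}

\subsection{Proof of sufficient condition}

\begin{lemma}\label{le:pairssuf}
If $S$ has a height function, then $G$ has an RVR with the given rotational scheme, outer face, crossing pairs and sides.
\end{lemma}

\begin{proof}
Extend the height function $h$ to $S^+$. Since $S^+$ is connected, we may add a constant so that $h(v)\equiv\pi(v)\pmod 2$ for all $v$. Keep the angles of the reference drawing. On each edge $uv$, traversed from $u$ to $v$, prescribe $2w(uv)$ bends, all to the left if $h(v)>h(u)$ and all to the right otherwise.

The turn of this edge is $2(h(v)-h(u))$. These terms cancel along any closed walk, so every face keeps its turn. By Lemma~\ref{le:tam}, there is a planar orthogonal drawing of $S^+$ with these angles and bends, and with the frame as its outer face.

Rotate this drawing so that one vertex is in its intended position. Along an edge $uv$, the rotation relative to the reference drawing changes by $(h(v)-h(u))\cdot180^\circ$. So every vertex is in its intended position.

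Replace the vertices by small squares, and add much smaller locks at the corners of the hubs. Along each edge of positive weight, draw its hook as in Section~\ref{sse:gadgets}. If $\delta$ is small enough, different gadgets meet only in hubs, and they avoid the edges of weight $0$. The result has all the prescribed data.
\end{proof}

Lemmas~\ref{le:height}, \ref{le:pairsnec} and~\ref{le:pairssuf} imply Theorem~\ref{th:pairs}.

\section{Highly Connected Graphs}\label{se:conn}

Every finger in the previous section is a bridge of $G$. We now show that the order of crossings can be ambiguous only where the crossing edges contain an edge cut. The proof is a parity argument in the style of the Hanani--Tutte theorem. Kyn\v{c}l~\cite{Kyn} studied the related problem of reconstructing a drawing of a complete graph from its crossing pairs. Let $N(e)$ be the set of edges that are to cross $e$.

\begin{theorem}\label{th:conn}
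Let $G$ be a connected graph with a given rotational scheme, outer face and set of crossing pairs, and possibly with given directions or sides. Suppose that there is no crossing pair $\{e,g\}$ for which $N(e)\cup N(g)$ contains a nonempty edge cut of $G$. Then one can test in polynomial time whether $G$ has an RVR with these data. In particular, this applies if $G$ is $(2k+1)$-edge-connected and every edge is in at most $k$ pairs.
\end{theorem}

\begin{proof}
Suppose that an RVR exists, and shrink its rectangles to points. We show how to compute the order and the side of every crossing. Orient the edges arbitrarily, and fix an edge $e_0$.

For a cycle $C$ of $G$, color the faces of the drawing with $0$ and $1$ so that the color changes exactly across the edges of $C$. Let $\lambda_C(e)$ be the color immediately to the left of the start of $e$, normalized by $\lambda_C(e_0)=0$. These values can be computed from the input. Around a vertex, the color changes at the edges of $C$, whose positions are given by the rotational scheme. Along the left side of an edge $e$, it changes $|C\cap N(e)|$ times. Since $G$ is connected, these two rules determine all values.

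Let $e$ and $g$ cross at a point $x$. Define $P_x\subseteq N(e)\cup N(g)$ as follows. It contains the edges that cross $e$ before $x$ and the edges that cross $g$ before $x$. In addition, it contains $g$ if $g$ passes from the left of $e$ to its right, and it contains $e$ otherwise. The sets $N(e)$ and $N(g)$ are disjoint, because $e$ and $g$ are perpendicular. So $P_x$ determines the position of $x$ on both edges, as well as the side from which $g$ crosses $e$.

Consider the quadrant at $x$ that lies to the left of $e$ and before $x$. Computing its color once along $e$ and once along $g$ gives
\begin{equation}\label{eq}
|C\cap P_x|\equiv\lambda_C(e)+\lambda_C(g)\pmod 2 .
\end{equation}
Take these equations for the fundamental cycles $C$ of a spanning tree. If two subsets of $N(e)\cup N(g)$ satisfy them, then their symmetric difference meets every cycle in an even number of edges, so it is an edge cut. By the hypothesis it is empty. Thus $P_x$ is the unique solution of~\eqref{eq}, and Gaussian elimination finds it.

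The algorithm solves these systems for all crossing pairs. It rejects if one of them has no solution, or if the solutions do not describe a planar planarization. Otherwise it applies Lemma~\ref{le:emb} once for each face that matches the prescribed outer face. The last statement of the theorem holds because $|N(e)\cup N(g)|\le 2k$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:concl}

We have shown that fixing the rotational scheme and the outer face leaves the RVR problem NP-complete, whether or not the crossing pairs are known. This answers the question of Biedl, Liotta and Montecchiani. Unless $\mathrm P=\mathrm{NP}$, the order of the crossings cannot be dropped from the input of their test, even with two crossings per edge. It can be dropped when the edge-connectivity exceeds twice the number of crossings per edge.

One entry of Table~\ref{tab} remains open: what is the complexity if the sides are given but nothing is known about the crossings? Our first reduction encodes the variables in the sides, and our second relies on the crossing pairs, so neither applies.

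We did not try to minimize the degree bounds. Every graph of maximum degree four has an RVR when the rotational scheme is free~\cite{BDHS}. Is the problem with a fixed rotational scheme already hard for these graphs? Finally, can the connectivity $2k+1$ in Theorem~\ref{th:conn} be lowered? The first case of interest is that of 3-connected graphs with two crossings per edge.

\end{document}
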